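# The Capacity of Private Sequential Function Computation

Claude

*Autonomous unpublished manuscript*

**Abstract—**In private sequential function computation (PSFC), $N$ servers know $K$ invertible linear maps. A user asks them for matrix–vector products in order to apply the composition of all $K$ maps to its inputs, and any $T$ colluding servers must learn nothing about the order of composition. Tahmasebi and Maddah-Ali introduced this problem and showed that, without collusion, the capacity lies between $(1-1/N)/(1-1/\max\{K,N\})$ and $1$. We close this gap. First, we derive a converse bound for arbitrary adaptive, randomized, and nonlinear protocols. It shows that the capacity is $\min\{1,(1-T/N)/(1-1/K)\}$ for all $T\le N/2$ and every finite field. Then, we consider larger coalitions. For $T=N$, which includes a single server, the capacity is $K/(\lfloor eK!\rfloor-1)$. For two maps and $T\ge N/2$ it is $N/(2T)$, so the first formula does not extend beyond $T=N/2$ in general. In the remaining cases we determine the capacity within a factor of three.

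## I. Introduction

Private information retrieval (PIR) [1] lets a user download one of several messages from a group of servers without disclosing which one. Its capacity is known for noncolluding [2] and for colluding [3] replicated servers. In private computation [4], [5], the user instead retrieves a secret linear combination of the messages. In all of these problems, the secret selects among stored data and the cost is the download.

Tahmasebi and Maddah-Ali [6], [7] proposed a model in which the secret is the structure of a computation and the cost is the work done by the servers. The servers hold matrices $F_1,\dots,F_K$. The user wants to apply $F_{\sigma_K}\cdots F_{\sigma_1}$ to many vectors while hiding the permutation $\sigma$. For $N$ noncolluding servers, [7, Thm. 1] states that the capacity satisfies

$$
\frac{1-1/N}{1-1/\max\{K,N\}}\le \mathsf C\le 1. \tag{1}
$$

The two sides agree only when $K\le N$. The conference paper [6] also treats $T$ colluding servers, and the expression $(1-T/N)/(1-1/K)$ appears in its lower bound. To our knowledge, no upper bound below $1$ was known for any parameters. In particular, it was open whether hiding the order has any cost in rate.

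The known schemes mask the queries until the vectors seen by a coalition are independent. A converse cannot assume this independence. A server may see that one query is $F_1$ times another and still learn nothing, provided that the user also plants decoy dependencies belonging to other orders. We show that such decoys never improve the rate when $T\le N/2$, and that they can improve it when $T>N/2$.

This paper makes three contributions.

- We prove two upper bounds on the rate of every PSFC protocol (Theorem 1). The main tool is a *closure* of a coalition's queries. The coalition can compute it, so it is independent of the order, yet with high probability it lies inside the span of the user's actual queries.
- We determine the capacity for all $T\le N/2$ (Theorem 2). In particular, the lower bound in (1) is tight for all $N\ge2$.
- We determine the capacity for $T=N$ (Theorem 3) and for $K=2$ (Theorem 4). The former completes the solution of the noncolluding problem, and the latter needs a new scheme with decoys. For $K\ge3$ and $N/2<T<N$ we obtain bounds only (Corollary 2).

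Some ingredients come from earlier work. Masking and a fixed query schedule are the ideas of [6], [7], and the scheme of Section IV is a variant of theirs. Averaging over coalitions follows the converse of [3]. Counting substructures of random maps by an Euler characteristic is a technique from the theory of word measures, used for permutations in [8] and for matrices in [9]. We prove the version that we need.

Section II sets up the model. Section III contains the converse. Sections IV and V give the schemes and the capacity results. Section VI lists numerical values, and Section VII concludes.

## II. Preliminaries

### A. Notation

We write $[a]=\{1,\dots,a\}$, $x^+=\max\{x,0\}$, and $(K)_j=K(K-1)\cdots(K-j+1)$. A *word* is a nonempty sequence of distinct elements of $[K]$. The number of words is

$$
\tau_K=\sum_{j=1}^K (K)_j=\lfloor eK!\rfloor-1 .
$$

Throughout, $K\ge2$, $1\le T\le N$, and $\beta=T/N$. The field $\mathbb F_q$ is arbitrary but fixed.

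### B. Problem Statement and System Model

We use the model of [7], with $T$ colluding servers. Every server knows $F_1,\dots,F_K$, which are uniform over the invertible $L\times L$ matrices over $\mathbb F_q$. The user holds uniform inputs $W_1,\dots,W_M\in\mathbb F_q^L$, a uniform permutation $\sigma=(\sigma_1,\dots,\sigma_K)$ of $[K]$, and private randomness. All of these are mutually independent. The user does not know the matrices. Let

$$
G_1=I,\qquad G_{j+1}=F_{\sigma_j}G_j,\quad j\in[K].
$$

The user wants $G_{K+1}W_m$ for all $m\in[M]$.

A query is a triple $(n,k,x)\in[N]\times[K]\times\mathbb F_q^L$, to which server $n$ answers $F_kx$. The user makes $D$ queries in turn. Each may be any function of the user's data and the earlier answers. For $\mathcal S\subseteq[N]$, let $Q_{\mathcal S}$ consist of the ordered query lists of the servers in $\mathcal S$.

An $(M,D)$ *protocol* specifies such a user for every $L$ and satisfies two conditions.

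- **[Recovery]** The user outputs $G_{K+1}W_1,\dots,G_{K+1}W_M$ with error probability tending to $0$ as $L\to\infty$.
- **[Privacy]** For every $\mathcal S$ of size $T$, the tuple $(Q_{\mathcal S},F_1,\dots,F_K)$ is independent of $\sigma$.

**Definition 1 (PSFC rate and capacity).** The rate of an $(M,D)$ protocol is $\mathsf R=KM/D$. The capacity $\mathsf C$ is the supremum of the rates of all protocols.

In [7] the rate is taken in the limit $M\to\infty$. This gives the same capacity, since our converse holds for every $M$ and our schemes approach their rates as $M\to\infty$.

### C. Background

**Definition 2.** A *configuration* is a tuple $Y=(Y_1,\dots,Y_K)$ of subspaces of $\mathbb F_q^L$. Sums, intersections, and inclusions are taken componentwise. We define

$$
|Y|=\sum_k\dim Y_k,\qquad A(Y)=\sum_kF_kY_k,\qquad V(Y)=A(Y)+\sum_kY_k,
$$

and the *characteristic* $\chi(Y)=\dim V(Y)-|Y|$.

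One may view $Y$ as a graph with an edge from $y$ to $F_ky$ for $y\in Y_k$. Then $\chi$ counts vertices minus edges, both measured by dimension.

**Lemma 1.** For any two configurations, $\chi(Y+Y')+\chi(Y\cap Y')\le\chi(Y)+\chi(Y')$.

*Proof:* We have $V(Y+Y')=V(Y)+V(Y')$ and $V(Y\cap Y')\subseteq V(Y)\cap V(Y')$. Also, $|Y+Y'|+|Y\cap Y'|=|Y|+|Y'|$. ∎

The next lemma is the rank version of Shearer's inequality [10].

**Lemma 2.** Let each vector of a finite family of rank $r$ be assigned to a server. If a random set $\mathcal S$ contains each server with probability $\beta$, then the vectors assigned to $\mathcal S$ have expected rank at least $\beta r$.

*Proof:* Fix $r$ independent vectors of the family. On average, $\beta r$ of them are assigned to $\mathcal S$. ∎

## III. Converse Bound

**Theorem 1.** Every $(M,D)$ protocol satisfies $D\ge KM$,

$$
(K-1)M\le(1-\beta)D+(2\beta-1)^+\Bigl(\frac DK-M\Bigr), \tag{2}
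$$

and

$$
\frac{KM}{D}\le\frac K{\tau_K}+2(1-\beta). \tag{3}
$$

Fix a protocol. Below, $o(1)$ refers to $L\to\infty$ with all other parameters fixed. Let $\mathcal S$ be a uniform $T$-subset of $[N]$, independent of everything else.

Let $D_k(\mathcal S)$ be the number of queries for $F_k$ sent to $\mathcal S$, and let $U_k(\mathcal S)$ be the span of their vectors. These spaces form a configuration $U(\mathcal S)$. We abbreviate

$$
D_k=D_k([N]),\qquad U=U([N]),\qquad A=A(U),\qquad \mathcal W=\operatorname{span}\{W_1,\dots,W_M\}.
$$

By privacy, each $D_k(\{n\})$ is independent of $\sigma$. Summing over $n$ gives

$$
\mathbb E[D_{\sigma_j}]=D/K,\qquad j\in[K]. \tag{4}
$$

### A. The Closure of a Coalition

The following lemma, proved in the Appendix, reduces the problem to linear algebra.

**Lemma 3.** With probability $1-o(1)$, all of the following hold.

1. $\dim\mathcal W=M$, and the sum $\mathcal W+F_1U_1+\dots+F_KU_K$ is direct.
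2. $G_j\mathcal W\subseteq U_{\sigma_j}$ for all $j\in[K]$.
3. $\chi(Y)\ge\chi(U)$ for every configuration $Y\supseteq U$ with $|Y|\le|U|+D$.

Call this event $\mathcal G$. All dimensions and counts that we average below are bounded independently of $L$. Hence, an inequality that holds on $\mathcal G$ holds in expectation up to $o(1)$.

**Definition 3.** A configuration $Y$ is *admissible* if $Y\supseteq U(\mathcal S)$ and $|Y|\le D$. Among the admissible configurations of least characteristic, take one of least size $|Y|$, breaking ties by a fixed ordering. This configuration $Z$ is the *closure* of $\mathcal S$.

The closure is a function of $(Q_{\mathcal S},F_1,\dots,F_K)$. Therefore,

$$
(Z,\,U(\mathcal S),\,F_1,\dots,F_K)\ \text{ is independent of }\sigma. \tag{5}
$$

**Lemma 4.** On $\mathcal G$, we have $Z\subseteq U$, and $\chi(Z)\le\chi(Y)$ whenever $Z\subseteq Y\subseteq U$.

*Proof:* Lemma 3(3) gives $\chi(U+Z)\ge\chi(U)$. By Lemma 1, $\chi(U\cap Z)\le\chi(Z)$. Since $U\cap Z$ is admissible, the choice of $Z$ forces $U\cap Z=Z$. Every $Y$ between $Z$ and $U$ is admissible, which gives the second claim. ∎

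### B. General Converse

We now prove (2) and $D\ge KM$. Write $b=\sigma_1$. For $k\in[K]$ and distinct $a,c\in[K]$, define

$$
x_k=\dim Z_k-\dim U_k(\mathcal S)\ge0,\qquad p_{ac}=\dim(F_aZ_a\cap Z_c),\qquad \varphi=\sum_{j=2}^Kp_{\sigma_{j-1}\sigma_j}.
$$

Here, $p_{ac}$ counts the visible dependencies from $F_a$ to $F_c$, and $\varphi$ counts those that agree with the true order.

For a subspace $X$, let $\rho(X)=\dim X-\dim(X\cap A)$ be its dimension modulo $A$. This function is monotone in $X$. Set

$$
\nu=D_b-\rho(U_b),\qquad \nu_{\mathcal S}=D_b(\mathcal S)-\rho(U_b(\mathcal S)).
$$

Both are nonnegative. They measure the redundancy among the queries for the first function, which needs no earlier answers. Steps 1 and 2 take place on $\mathcal G$.

***1) Counting relations:*** For $Y\subseteq U$, let

$$
\mathcal R(Y)=\Bigl\{(y_1,\dots,y_K)\in Y_1\times\dots\times Y_K:\ \sum_ky_k\in A(Y)\Bigr\}.
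$$

By Lemma 3(1), $\dim A(Y)=|Y|$, so $V(Y)/A(Y)$ has dimension $\chi(Y)$. Summation maps $Y_1\times\dots\times Y_K$ onto this quotient with kernel $\mathcal R(Y)$. Thus $\dim\mathcal R(Y)=|Y|-\chi(Y)$. Since $\chi(Z)\le\chi(U)$ by Lemma 4,

$$
\dim\mathcal R(U)-\dim\mathcal R(Z)\le|U|-|Z|. \tag{6}
$$

Besides $\mathcal R(Z)$, the space $\mathcal R(U)$ contains

$$
\begin{aligned}
\mathcal P&=\{y:\ y_b=0,\ \ y_{\sigma_j}\in G_j\mathcal W\text{ for }j\ge2\},\\
\mathcal N&=\{y:\ y_b\in U_b\cap A,\ \ y_k=0\text{ for }k\ne b\}.
\end{aligned}
$$

For $\mathcal P$, this holds because Lemma 3(2) gives $G_j\mathcal W\subseteq U_{\sigma_j}\cap F_{\sigma_{j-1}}U_{\sigma_{j-1}}$ for $j\ge2$. Note that $\dim\mathcal P=(K-1)M$.

Let $y\in\mathcal P\cap\mathcal R(Z)$. For $j\ge2$, the component $y_{\sigma_j}$ lies in $F_{\sigma_{j-1}}U_{\sigma_{j-1}}$. The sum of the components lies in $A(Z)$. As the spaces $F_kU_k$ are independent, we get $y_{\sigma_j}\in F_{\sigma_{j-1}}Z_{\sigma_{j-1}}\cap Z_{\sigma_j}$. Hence, $\dim(\mathcal P\cap\mathcal R(Z))\le\varphi$.

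Next, every element of $\mathcal R(Z)+\mathcal P$ has its $b$-th component in $Z_b$. So the intersection of this sum with $\mathcal N$ has dimension at most $\dim(Z_b\cap A)$. Together,

$$
\dim\mathcal R(U)\ge\dim\mathcal R(Z)+(K-1)M-\varphi+\dim(U_b\cap A)-\dim(Z_b\cap A). \tag{7}
$$

Let $D(\mathcal S)=\sum_kD_k(\mathcal S)$. Then

$$
\begin{aligned}
(K-1)M&\overset{(a)}\le\varphi+\sum_{k\ne b}(\dim U_k-\dim Z_k)+\rho(U_b)-\rho(Z_b)\\
&\overset{(b)}\le D-D(\mathcal S)+\varphi-\sum_{k\ne b}x_k-\nu+\nu_{\mathcal S}.
\end{aligned} \tag{8}
$$

Here, $(a)$ combines (6) and (7). For $(b)$ we use $\dim U_k\le\dim U_k(\mathcal S)+D_k-D_k(\mathcal S)$ and $\rho(Z_b)\ge\rho(U_b(\mathcal S))$.

***2) Decoys at the first function:*** The spaces $F_aZ_a\cap Z_b$, $a\ne b$, are independent subspaces of $Z_b\cap A$. Hence,

$$
\rho(U_b(\mathcal S))\le\rho(Z_b)\le\dim Z_b-\sum_{a\ne b}p_{ab}\le D_b(\mathcal S)+x_b-\sum_{a\ne b}p_{ab},
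$$

that is,

$$
\sum_{a\ne b}p_{ab}-x_b\le\nu_{\mathcal S}. \tag{9}
$$

***3) Averaging over the order:*** By (5), the family of all $p_{ac}$ and $x_k$ is independent of $\sigma$. For $a\ne c$, the probability that $c$ immediately follows $a$ in $\sigma$ is $1/K$. The probability that $c=\sigma_1$ is also $1/K$. Therefore,

$$
\mathbb E[\varphi]=\frac1K\sum_{a\ne c}\mathbb E[p_{ac}]=\mathbb E\Bigl[\sum_{a\ne b}p_{ab}\Bigr].
$$

Similarly, $\mathbb E[\sum_{k\ne b}x_k]=(K-1)\mathbb E[x_b]\ge\mathbb E[x_b]$. With (9), this yields

$$
\mathbb E\Bigl[\varphi-\sum_{k\ne b}x_k\Bigr]\le\mathbb E[\nu_{\mathcal S}]+o(1). \tag{10}
$$

***4) Averaging over the coalition:*** Fix everything except $\mathcal S$. Apply Lemma 2 to the query vectors for $F_b$, taken modulo $A$. Since $D_b(\mathcal S)$ has mean $\beta D_b$, we obtain $\mathbb E[\nu_{\mathcal S}]\le\beta\,\mathbb E[\nu]$. Also, $\mathbb E[D(\mathcal S)]=\beta D$. Taking expectations in (8) and using (10),

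$$
\begin{aligned}
(K-1)M&\le(1-\beta)D+2\,\mathbb E[\nu_{\mathcal S}]-\mathbb E[\nu]+o(1)\\
&\le(1-\beta)D+(2\beta-1)\,\mathbb E[\nu]+o(1).
\end{aligned} \tag{11}
$$

On $\mathcal G$, we have $\mathcal W\subseteq U_b$ and $\mathcal W\cap A=0$, so $\rho(U_b)\ge M$. By (4),

$$
0\le\mathbb E[\nu]\le D/K-M+o(1).
$$

Letting $L\to\infty$ gives $D\ge KM$ and, with (11), the bound (2). ∎

### C. Converse for Large Coalitions

It remains to prove (3). Define

$$
B_j=\{w\in\mathcal W:\ G_jw\in Z_{\sigma_j}\},\qquad B=B_1\cap\dots\cap B_K .
$$

The next lemma says that a closure containing both ends of a computation contains all of it.

**Lemma 5.** On $\mathcal G$, we have $B=B_1\cap B_K$.

*Proof:* Let $w\in B_1\cap B_K$, and suppose that $J=\{j:w\notin B_j\}$ is nonempty. Note that $1,K\notin J$. Form $Y$ from $Z$ by adjoining $G_jw$ to $Z_{\sigma_j}$ for each $j\in J$. Then $Z\subseteq Y\subseteq U$ and $|Y|=|Z|+|J|$.

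The space $V(Y)$ is spanned by $V(Z)$ and the vectors $G_jw$ and $G_{j+1}w$, $j\in J$. If $j\in J$ and $j+1\notin J$, then $G_{j+1}w\in Z_{\sigma_{j+1}}$. For $i=\min J$, we have $G_iw\in F_{\sigma_{i-1}}Z_{\sigma_{i-1}}$. So only the vectors $G_jw$ with $j\in J\setminus\{i\}$ can lie outside $V(Z)$. It follows that $\chi(Y)\le\chi(Z)-1$, which contradicts Lemma 4. ∎

On $\mathcal G$, we have $G_j\mathcal W\subseteq U_{\sigma_j}$ and $Z_{\sigma_j}\supseteq U_{\sigma_j}(\mathcal S)$. Thus the codimension of $B_j$ in $\mathcal W$ is at most $D_{\sigma_j}-D_{\sigma_j}(\mathcal S)$. By (4), this quantity has mean $(1-\beta)D/K$. Lemma 5 now gives

$$
\mathbb E[\dim B]\ge M-2(1-\beta)D/K-o(1). \tag{12}
$$

Extend the notation $Z_k$ to words. For a word $u$ and a letter $a$ not in $u$, let

$$
Z_{au}=\{y\in Z_a:\ F_ay\in Z_u\},\qquad c_u=\dim Z_u-\sum_{a\notin u}\dim Z_{au}.
$$

Every word of length at least two equals $au$ for exactly one pair $(a,u)$. The sum of the $c_u$ therefore telescopes:

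$$
\sum_uc_u=|Z|\le D. \tag{13}
$$

Suppose that $\mathcal G$ holds and that $\sigma$ begins with $u$. Then $Z_u$ contains $B\subseteq\mathcal W$, as well as $F_aZ_{au}\subseteq F_aU_a$ for each $a\notin u$. These subspaces are independent by Lemma 3(1), so $c_u\ge\dim B$. By (5), $c_u$ is independent of $\sigma$, and hence

$$
\mathbb E[c_u]=\mathbb E[c_u\mid\sigma\text{ begins with }u]\ge\mathbb E[\dim B\mid\sigma\text{ begins with }u]-o(1).
$$

The $(K)_j$ words of length $j$ are equally likely prefixes of $\sigma$. Summing over all words and using (13) and (12),

$$
D\ge\tau_K\,\mathbb E[\dim B]-o(1)\ge\tau_K\Bigl(M-\frac{2(1-\beta)D}K\Bigr)-o(1).
$$

Letting $L\to\infty$ and rearranging proves (3), and completes the proof of Theorem 1. ∎

**Remark 1.** Privacy was used only to compare expectations of bounded statistics. Theorem 1 thus remains valid if the conditional laws of a coalition's view, given the different orders, are within total variation distance $o(1)$ of each other.

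## IV. PSFC With at Most Half of the Servers Colluding

**Theorem 2.** If $T\le N/2$, then for every $K\ge2$ and every finite field,

$$
\mathsf C=\min\Bigl\{1,\ \frac{1-T/N}{1-1/K}\Bigr\}. \tag{14}
$$

The converse is immediate from Theorem 1, since the last term of (2) vanishes. We show that the right-hand side of (14) is achievable for every $T<N$. We may assume $N\le KT$. Otherwise, we use only $KT$ servers, for which the rate below is $1$.

We may also work over any extension field $\mathbb F_{q^s}$. Indeed, a basis identifies $s$ vectors of $\mathbb F_q^L$ with one vector of $\mathbb F_{q^s}^L$. Applying $F_k$ to this vector takes $s$ queries and commutes with scalars from $\mathbb F_{q^s}$. Both $M$ and $D$ scale by $s$, so the rate is unchanged.

### A. Query Generation

Let $m=K(N-T)$ and $r=KT-N$, so that $m+r=N(K-1)$. For $k\in[K]$, take a square matrix $\Gamma_k=[\Gamma'_k\ \ \Gamma''_k]$, where the two parts have $m$ and $r$ columns. Assign $K-1$ of its rows to each server. A subscript $\mathcal S$ selects the rows assigned to $\mathcal S$. For $|\mathcal S|=T$, the matrix

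$$
\Gamma_{\mathcal S}=\begin{pmatrix}\Gamma'_{1,\mathcal S}&\Gamma''_{1,\mathcal S}&&\\ \vdots&&\ddots&\\ \Gamma'_{K,\mathcal S}&&&\Gamma''_{K,\mathcal S}\end{pmatrix}
$$

is square, because $m+Kr=KT(K-1)$.

**Lemma 6.** Over a large enough extension field, the matrices can be chosen so that all $\Gamma_k$ and all $\Gamma_{\mathcal S}$ are invertible.

*Proof:* It suffices to show that each determinant is a nonzero polynomial in the entries. This is clear for $\Gamma_k$. For $\Gamma_{\mathcal S}$, split the first $m$ columns into $K$ groups of size $N-T$. The $k$-th block has $T(K-1)=(N-T)+r$ rows. Take them to be the unit vectors of the $k$-th group and of the $r$ columns of $\Gamma''_k$. Then $\Gamma_{\mathcal S}$ is a permutation matrix. ∎

Divide the inputs into $H$ batches of size $m$, padding with uniform vectors if needed. Write a batch as an $L\times m$ matrix $\mathbf W$. In *stage* $j$ of this batch, the user knows $G_j\mathbf W$ and sets $k=\sigma_j$. It draws a fresh uniform $L\times r$ mask $\Theta_k$ and requests $F_k$ on the columns of

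$$
[\,G_j\mathbf W\ \ \Theta_k\,]\,\Gamma_k^{\mathsf T}. \tag{15}
$$

Each column goes to the server that owns the corresponding row of $\Gamma_k$.

The protocol has $H+K-1$ rounds. Each round goes through $k=1,\dots,K$ in this order and sends $K-1$ queries for $F_k$ to each server. In round $t$, the queries for $F_{\sigma_j}$ carry stage $j$ of batch $t-j+1$. If there is no such batch, they carry fresh uniform vectors.

**Example 1.** Let $(K,N,T)=(3,2,1)$, so $m=3$ and $r=1$. Let $v_1,v_2,v_3$ be the current values of a batch when $F_k$ is to be applied, with indices modulo $3$. Server 1 receives $\theta_k$ and $v_k$. Server 2 receives $v_{k+1}+\theta_k$ and $v_{k+2}$. Over the three stages, each server sees each input unmasked exactly once. Nine desired products cost twelve queries, so the rate is $3/4$. ▽

### B. Recovery and Privacy

The answers to (15) are $[\,G_{j+1}\mathbf W\ \ F_k\Theta_k\,]\Gamma_k^{\mathsf T}$. Inverting $\Gamma_k$ gives $G_{j+1}\mathbf W$ in time for the next round. Recovery therefore has zero error.

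For privacy, condition on $\sigma$ and on $F_1,\dots,F_K$. Multiply the stage-$j$ queries of a batch by $G_j^{-1}$, and put $\tilde\Theta_{\sigma_j}=G_j^{-1}\Theta_{\sigma_j}$. The vectors seen by $\mathcal S$ become the columns of

$$
[\,\mathbf W\ \ \tilde\Theta_1\ \cdots\ \tilde\Theta_K\,]\,\Gamma_{\mathcal S}^{\mathsf T}.
$$

This matrix is uniform by Lemma 6. Different batches are independent. Hence $\mathcal S$ sees independent uniform vectors on a fixed schedule, whatever the order is.

### C. Achievable Rate

We have $M=HK(N-T)$ and $D=(H+K-1)KN(K-1)$. As $H\to\infty$,

$$
\mathsf R\to\frac{K(N-T)}{N(K-1)}=\frac{1-T/N}{1-1/K}.
$$

This proves Theorem 2. ∎

## V. PSFC With a Colluding Majority

### A. Special Case: Full Collusion

**Theorem 3.** If $T=N$, then $\mathsf C=K/\tau_K$.

*Proof:* The converse is (3) with $\beta=1$. For achievability, the user computes $F_{u_j}\cdots F_{u_1}W_m$ for every word $u=(u_1,\dots,u_j)$ and every $m$. It takes the words in a fixed order of nondecreasing length, so each word costs one query per input. The queries do not depend on $\sigma$, and $D=\tau_KM$. ∎

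Theorems 2 and 3 settle the problem of [7] for all parameters.

**Corollary 1.** With noncolluding servers and $K\ge2$,

$$
\mathsf C=\begin{cases}\dfrac{K}{\lfloor eK!\rfloor-1}&\text{if }N=1,\\[3mm] \dfrac{1-1/N}{1-1/\max\{K,N\}}&\text{if }N\ge2.\end{cases}
$$

### B. Special Case: Two Functions

**Theorem 4.** If $K=2$ and $T\ge N/2$, then $\mathsf C=N/(2T)$.

For $T>N/2$, this is strictly larger than the value $2(1-T/N)$ in (14). The gain comes from dependencies that are visible to the servers in both directions. The decoy direction also supplies the masks.

*Proof:* For $K=2$, the bound (2) reads $M\le D/2-(2\beta-1)M$. Thus $2M/D\le1/(2\beta)$. We now give a matching scheme, with $\lambda=2T-N$ and $\sigma=(a,b)$.

***1) Query generation:*** In every round, each server has $N$ *slots* for $F_1$ and $N$ slots for $F_2$. For each function, the first $\lambda$ slots of each server are *open*. A round first sends one query in every slot, in a fixed order. Then, again in a fixed order, it follows up every open slot: if the slot requested $F_kx$, the same server is asked to apply the other function to $F_kx$.

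A batch $\mathbf W$ has $N^2$ columns and is processed in two stages. Let $\Gamma$ be an $N^2\times(N^2+N\lambda)$ Cauchy matrix over an extension field, so that all its square submatrices are invertible.

- In stage 1, the columns of $\mathbf W$ fill the $N^2$ slots for $F_a$.
- In stage 2, the user draws a uniform $L\times N\lambda$ mask $\Theta$. The columns of $[\,F_a\mathbf W\ \ \Theta\,]\Gamma^{\mathsf T}$ fill the slots for $F_b$.

Round $t\in[H+1]$ carries stage 1 of batch $t$ and stage 2 of batch $t-1$. Unused slots receive fresh uniform vectors.

***2) Recovery:*** Stage 1 gives $F_a\mathbf W$, and its follow-ups give $N\lambda$ columns of $F_bF_a\mathbf W$. Stage 2 gives $[\,F_bF_a\mathbf W\ \ F_b\Theta\,]\Gamma^{\mathsf T}$. These are $N^2$ equations in $(N^2-N\lambda)+N\lambda=N^2$ unknown columns. The coefficient matrix is a square submatrix of $\Gamma$, so the user can solve for them.

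***3) Privacy:*** Condition on $\sigma$, $F_1$, and $F_2$. In stage 1, a coalition sees $TN$ independent uniform inputs. Given these, the other $(N-T)N$ columns of $F_a\mathbf W$ and the $N\lambda$ columns of $\Theta$ are independent and uniform. There are $(N-T)N+N\lambda=TN$ of them. They enter the coalition's $TN$ stage-2 slots through an invertible submatrix of $\Gamma$. Hence all slot contents seen by the coalition are independent and uniform. The follow-ups are determined by these contents and the matrices, by a rule that does not involve $\sigma$.

***4) Achievable rate:*** A round has $2N^2+2N\lambda=4NT$ queries. The rate is $2HN^2/(4NT(H+1))$, which tends to $N/(2T)$. ∎

### C. General Case

**Corollary 2.** For $\beta\ge1/2$,

$$
\max\Bigl\{\frac{K(1-\beta)}{K-1},\ \frac K{\tau_K}\Bigr\}\le\mathsf C\le\min\Bigl\{\frac{K(1-\beta)+2\beta-1}{K-2+2\beta},\ \frac K{\tau_K}+2(1-\beta)\Bigr\}.
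$$

The two sides differ by a factor of at most $3$, and by an additive term of at most $\beta(2\beta-1)/(K-1)$.

*Proof:* The lower bounds come from the schemes of Sections IV and V-A. The upper bounds are (2) and (3). The second upper bound is at most three times the lower bound. The first upper bound equals

$$
1-\beta+\frac{2\beta^2-2\beta+1}{K-2+2\beta},
$$

while the first lower bound equals $1-\beta+(1-\beta)/(K-1)$. Since $K-2+2\beta\ge K-1$, the additive claim follows. ∎

**Remark 2.** All results extend to an arbitrary family of coalitions that covers the servers, with the parameter used for PIR in [11]. Define $1/\beta$ as the maximum of $\sum_ny_n$ over $y\ge0$ with $\sum_{n\in\mathcal S}y_n\le1$ for every coalition $\mathcal S$.

By linear programming duality, some random coalition contains each server with probability at least $\beta$. Deleting members at random makes this probability exactly $\beta$, which is all that Section III uses. For achievability, write an optimal solution as $y_n=N_n/T'$ with integers $N_n$ and $T'$, and let server $n$ simulate $N_n$ servers. A coalition then controls at most $T'$ of the $T'/\beta$ simulated servers. Our schedules are fixed, so the relative timing of their queries reveals nothing.

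## VI. Numerical Results

Table I compares our results with (1). With two noncolluding servers, the optimal number of queries per input is $2(K-1)$. With one server it is $\lfloor eK!\rfloor-1$. The last row lies in the range where our bounds do not meet.

**Table I. PSFC capacity for selected parameters.**

| $(K,N,T)$ | Bounds from (1) | This paper |
|---|---|---|
| $(3,2,1)$ | $[3/4,\,1]$ | $3/4$ |
| $(10,2,1)$ | $[5/9,\,1]$ | $5/9$ |
| $(10,5,1)$ | $[8/9,\,1]$ | $8/9$ |
| $(3,1,1)$ | $[0,\,1]$ | $1/5$ |
| $(4,1,1)$ | $[0,\,1]$ | $1/16$ |
| $(10,4,2)$ | not applicable | $5/9$ |
| $(2,3,2)$ | not applicable | $3/4$ |
| $(10,3,2)$ | not applicable | $[10/27,\,11/28]$ |

## VII. Conclusion

We determined the PSFC capacity for any number of noncolluding servers, and more generally when $T\le N/2$, when $T=N$, and when $K=2$. If at most half of the servers collude, making a coalition's queries independent is optimal among all adaptive protocols. Beyond that threshold, decoy dependencies can increase the rate. The exact capacity for $K\ge3$ and $N/2<T<N$ remains open, and Corollary 2 determines it within a factor of three.

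## Appendix: Proof of Lemma 3

Fix $\sigma$, the inputs, and the user's randomness, and let $L>2D$. At any point of the protocol, condition on the queries and answers so far. Let $U'_k$ be the span of the vectors submitted to $F_k$ up to that point. The conditioning only prescribes each $F_k$ on $U'_k$. So the matrices remain independent, and each is uniform among the invertible matrices with the prescribed restriction.

Let $y_1,\dots,y_t$, $t\le D$, be fixed vectors that are independent modulo $U'_k$. Given the images of $y_1,\dots,y_{i-1}$, the vector $F_ky_i$ is uniform outside a subspace of dimension at most $2D$. It thus has at least $q^L/2$ equally likely values. For any set $\mathcal X$ determined by what has been revealed,

$$
\Pr[F_ky_i\in\mathcal X\mid\text{everything revealed so far}]\le2|\mathcal X|q^{-L}. \tag{16}
$$

*Part 1.* The inputs are linearly independent with probability $1-o(1)$. A query for $F_k$ whose vector lies in $U'_k$ changes neither $U'_k$ nor $F_kU'_k$. For any other query, (16) shows that the answer lies in the span of the inputs and the earlier answers with probability at most $2q^{M+D-L}$. A union bound over the $D$ queries proves the claim.

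*Part 2.* Fix $j$ and $m$. Condition on the full transcript and on all $F_k$ with $k\ne\sigma_j$. This determines $y=G_jW_m$ and the user's output. It also determines the unique value of $F_{\sigma_j}y$ for which the $m$-th output is correct. If $y\notin U_{\sigma_j}$, this value occurs with probability at most $2q^{-L}$, by (16). Hence,

$$
\Pr[G_jW_m\notin U_{\sigma_j}]\le\Pr[\text{error}]+2q^{-L}=o(1).
$$

A union bound over $j$ and $m$ proves the claim.

*Part 3.* Condition on the full transcript, which determines $U$ and $V(U)$. Suppose that $Y\supseteq U$ violates the claim, and let

$$
t=|Y|-|U|,\qquad v=\dim V(Y)-\dim V(U).
$$

Then $0\le v<t\le D$ and $\dim V(Y)\le3D$.

Fix $t$ and $v$. There are at most $q^{Lv}$ subspaces $V'\supseteq V(U)$ with $\dim V'=\dim V(U)+v$. For each, the number of configurations $Y\supseteq U$ with $|Y|=|U|+t$ and all $Y_k\subseteq V'$ is bounded by a constant depending only on $q$, $K$, and $D$. These candidate pairs $(V',Y)$ are determined by the transcript.

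A candidate can satisfy $V(Y)=V'$ only if $F_kY_k\subseteq V'$ for all $k$. Choose a basis of each $Y_k$ modulo $U_k$, and apply (16) to these $t$ vectors in turn. The required event has probability at most $(2q^{3D-L})^t$. The expected number of violations with parameters $(t,v)$ is therefore $O(q^{L(v-t)})=O(q^{-L})$. Summing over the finitely many pairs $(t,v)$ completes the proof. ∎
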